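\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\lx}{\underline{x}}
\newcommand{\ux}{\bar{x}}

\title{A short proof of the verification theorem for\\ local time pushed mixed stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodnariu, Christensen and Lindensj\"o proved a verification theorem for mixed weak equilibria in time-inconsistent stopping of a one-dimensional diffusion under weighted discounting. We give a short proof based on one first-order expansion of the cost of a deviation. The expansion holds for every stopping time, so no estimate involving local time is needed. The proof uses slightly weaker assumptions than the original and shows that the equilibrium withstands all deviations, Markovian or not.
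\end{abstract}

\section{Introduction}\label{intro}
This paper concerns an agent who stops a diffusion and evaluates a stopping time $\tau$ by the cost
\begin{align}\label{cost}
J_\tau(x):=\E_x\left(\int_0^\tau h(s)f(X_s)ds+h(\tau)g(X_\tau)\right).
\end{align}
Here (i) $h(t)=\int_0^\infty e^{-rt}dF(r)$ for a probability distribution $F$ on $[0,\infty)$, (ii) $f,g\geq0$, and (iii) $X$ solves
\begin{align}\label{sde}
dX_t=\mu(X_t)dt+\sigma(X_t)dW_t,\quad X_0=x.
\end{align}
Unless $F$ is a point mass, the problem is in general time-inconsistent, and one looks for (weak) equilibria instead of minimizers.

Tan, Wei and Zhou \cite{TWZ} found a real options problem of this form that has no pure equilibrium. Bodnariu, Christensen and Lindensj\"o \cite{BCL} restored existence by allowing randomized stopping with a local time term in the intensity. Their main theorem is a verification theorem for such strategies. Its proof rests on twelve auxiliary results. These determine the effect of a deviation on two asymptotic scales, with separate cases according to the position of the initial state relative to the thresholds and to the points where the deviation has a local time push.

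We prove the theorem with two short lemmas and one argument for all initial states. The key observation is the following. A deviation $\rho$ is in force only until the time $\tau_\eps$ at which $X$ has moved a distance $\eps$. \emph{Along almost every path, either $\rho=0$, or $\rho>\tau_\eps$ for all small $\eps$.} The first-order effect of discounting can therefore be computed path by path, without knowing how $\rho$ is constructed. For a candidate $\hat\tau$ with cost $J$, the additional cost of deviating turns out to be
\begin{align*}
\E_x\left(\int_0^{\rho\wedge\tau_\eps}(\A J+q)(X_s)ds+I_{\{\rho\leq\tau_\eps\}}(g-J)(X_\rho)\right)+o(\E_x(\tau_\eps)),
\end{align*}
where $\A$ is the generator of $X$ and $q$ is a continuous function. We use this formula twice. The choice $\rho=\hat\tau$ gives $\A J+q=0$ below the upper threshold of $\hat\tau$. For an arbitrary $\rho$, both terms in the expectation are then non-negative, so their asymptotics never have to be found.

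Section \ref{sec:lit} relates the argument to earlier work. Section \ref{sec:model} contains the model and the first lemma, and Section \ref{sec:main} contains the theorem, the second lemma and the proof. For completeness, Section \ref{sec:real} derives the existence result of \cite{BCL} for the real options problem.

\subsection{Previous literature}\label{sec:lit}
The equilibrium approach originates with Strotz \cite{Strotz}. For stopping under non-exponential discounting see \cite{HN}, and for a comparison of equilibrium notions see \cite{BWZ}. The notion used here comes from \cite{CL18,CL20}, and a related verification theorem under an expectation constraint is given in \cite{CKS}. All our comparisons with \cite{BCL} refer to its arXiv version. We know of no other approach to its verification theorem.

The closest arguments concern pure strategies whose stopping is postponed by a deterministic time. The expression $\A J+q$ is the one in the Bellman system of Ebert, Wei and Zhou \cite{EWZ} and of \cite[Theorem 2]{TWZ}, and our last step uses It\^o's formula as \cite{TWZ} does. Wang and Zhou \cite[Lemma 3.7]{WZ} expand the value of a deterministic delay by means of a compensating running reward, which plays the role of our $q$. These results do not cover randomized candidates or deviations.

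Three elementary ingredients also occur in \cite{BCL}: a version of the Markov decomposition \eqref{markov}, the fact that deviating from $\hat\tau$ to $\hat\tau$ changes nothing, and the use of the Cauchy--Schwarz inequality with moments of $\tau_\eps$ (for these moments see also \cite{CL20}). We prove what we need of them. Our contribution is the pathwise expansion for arbitrary stopping times and its double use.

\section{Model and problem formulation}\label{sec:model}
We work on a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\geq0},\mathbb P_x)$ with the usual conditions and a Wiener process $W$. Randomization uses a variable $U\sim\exp(1)$ independent of $W$. We include $U$ in $\mathcal F_0$, so that randomized stopping times are $(\mathcal F_t)$-stopping times.

\begin{assumption}\label{ass}
The process $X$ is a strong Markov strong solution of \eqref{sde} with values in an open interval $(\alpha,\beta)$. On this interval $\mu$, $\sigma>0$ and $f\geq0$ are continuous, and $g\geq0$ is of class $\mathcal C^2$. Moreover, $m:=\int_0^\infty r\,dF(r)<\infty$.
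\end{assumption}

Terminal costs are zero on $\{\tau=\infty\}$. We put $\A:=\mu\frac{d}{dx}+\frac12\sigma^2\frac{d^2}{dx^2}$, $\tau_\eps:=\inf\{t\geq0:|X_t-X_0|\geq\eps\}$ and
\begin{align*}
w_\tau(x,r):=\E_x\left(\int_0^\tau e^{-rs}f(X_s)ds+e^{-r\tau}g(X_\tau)\right),
\end{align*}
so that $J_\tau(x)=\int_0^\infty w_\tau(x,r)dF(r)$. The local time of $X$ at $y$ is denoted by $l^y$. The next three definitions are those of \cite{BCL}.

\begin{definition}[Mixed stopping times]
Take an open set $D\subset(\alpha,\beta)$, points $x_1,\dots,x_n\in D$, constants $\psi_i>0$, and an RCLL function $\psi:D\to[0,\infty)$ with finitely many jumps, extended by zero outside $D$. The associated local time pushed mixed stopping time is
\begin{align*}
\tau=\inf\Big\{t\geq0:\ X_t\notin D\ \text{ or }\ \sum_{i=1}^n\psi_il^{x_i}_t+\int_0^t\psi(X_s)ds\geq U\Big\}.
\end{align*}
It is admissible, written $\tau\in\mathcal N$, if $w_\tau(\cdot,r)$ is finite and continuous for every $r$ in the support of $F$.
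\end{definition}

For $\hat\tau\in\mathcal N$ and a stopping time $\rho$, let
\begin{align*}
\hat\tau\diamond\rho(\eps):=I_{\{\rho\leq\tau_\eps\}}\rho+I_{\{\rho>\tau_\eps\}}(\tau_\eps+\hat\tau\circ\theta_{\tau_\eps}).
\end{align*}
The shift restarts the strategy: $\hat\tau\circ\theta_{\tau_\eps}$ is the rule $\hat\tau$ applied to the path $X_{\tau_\eps+\cdot}$ with a new independent exponential variable.

\begin{definition}[Equilibrium]
We call $\hat\tau\in\mathcal N$ an equilibrium if, for all $x\in(\alpha,\beta)$ and $\rho\in\mathcal N$,
\begin{align}\label{equilibrium}
\limsup_{\eps\searrow0}\frac{J_{\hat\tau}(x)-J_{\hat\tau\diamond\rho(\eps)}(x)}{\E_x(\tau_\eps)}\leq0.
\end{align}
\end{definition}

\begin{definition}[Threshold stopping times]
For $\alpha\leq\lx\leq\ux<\beta$, let
\begin{align*}
\tau^{\Lambda,\lx,\ux}:=\inf\{t\geq0:\ X_t\geq\ux\ \text{ or }\ \Lambda_t\geq U\}.
\end{align*}
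In the pure case, $\lx=\ux$ and $\Lambda\equiv0$. In the mixed case, $\lx<\ux$ and
\begin{align*}
\Lambda_t=\lambda l^{\lx}_t+\int_0^t\lambda(X_s)ds,
\end{align*}
where $\lambda>0$ is a constant, and the function $\lambda(\cdot)\geq0$ vanishes outside $[\lx,\ux)$ and is RCLL with finitely many jumps on $(\alpha,\ux)$. If $\lx=\alpha$, the local time term is absent.
\end{definition}

\subsection{Initial observations}
Throughout, $\eps>0$ is small and the constants may depend on $x$. The first lemma lets us take limits inside expectations on the scale of $\tau_\eps$.

\begin{lemma}\label{lem:conv}
Fix $x\in(\alpha,\beta)$. Then $\E_x(\tau_\eps)<\infty$, and $0<\tau_\eps\to0$ a.s.\ as $\eps\searrow0$. If $\xi_\eps$ are random variables and $C,c$ are constants such that $|\xi_\eps|\leq C\tau_\eps$ and $\xi_\eps/\tau_\eps\to c$ a.s., then $\E_x(\xi_\eps)/\E_x(\tau_\eps)\to c$.
\end{lemma}

\begin{proof}
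Let $u(y):=(y-x)^2$. Since $\A u(x)=\sigma^2(x)$, there are constants with $0<a\leq\A u\leq b$ near $x$. Apply It\^o's formula to $u(X_t)$ and to $tu(X_t)$ on $[0,\tau_\eps\wedge k]$, and let $k\to\infty$. This gives
\begin{align*}
a\,\E_x(\tau_\eps)\leq\eps^2\leq b\,\E_x(\tau_\eps)\qquad\text{and}\qquad \frac a2\,\E_x(\tau_\eps^2)\leq\eps^2\,\E_x(\tau_\eps).
\end{align*}
As $\tau_\eps$ is positive and monotone in $\eps$, the first claims follow. We also get $\E_x(\tau_\eps^2)\leq\frac{2b}a(\E_x(\tau_\eps))^2$. By the Cauchy--Schwarz inequality and bounded convergence,
\[
\frac{|\E_x(\xi_\eps-c\tau_\eps)|}{\E_x(\tau_\eps)}\leq\sqrt{\frac{2b}{a}\,\E_x\big((\xi_\eps/\tau_\eps-c)^2\big)}\to0.\qedhere
\]
\end{proof}

We also recall Dynkin's formula. If $v$ has a Lipschitz derivative near $x$ and $S\leq\tau_\eps$ is a stopping time, then
\begin{align}\label{dynkin}
\E_x(v(X_S))=v(x)+\E_x\left(\int_0^S\A v(X_s)ds\right),
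\end{align}
and the values of $\A v$ on a Lebesgue null set do not matter. This is the It\^o--Tanaka formula combined with the occupation times formula and $\sigma>0$; see \cite[Chapter VI, \S1]{RY}.

\section{The verification theorem}\label{sec:main}
In this section $\hat\tau=\tau^{\Lambda,\lx,\ux}\in\mathcal N$ is a mixed or pure threshold stopping time, and we write $J:=J_{\hat\tau}$ and $w:=w_{\hat\tau}$.

\begin{theorem}[Verification]\label{main}
Suppose that $J\in\mathcal C^2((\alpha,\lx)\cup(\lx,\ux))\cap\mathcal C(\alpha,\beta)$ and that
\begin{align}
J&\leq g\quad\text{on }(\alpha,\lx),\tag{I}\label{I}\\
J&=g\quad\text{on }[\lx,\ux),\tag{II}\label{II}\\
f+\A g-mg&\geq0\quad\text{on }[\ux,\beta),\tag{III}\label{III}\\
J'(\lx)&=g'(\lx),\tag{IV}\label{IV}
\end{align}
where conditions at the point $\lx$ are void if $\lx=\alpha$. Then \eqref{equilibrium} holds for every $x\in(\alpha,\beta)$ and every stopping time $\rho$. In particular, $\hat\tau$ is an equilibrium.
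\end{theorem}

\begin{remark}
This contains the verification theorem of \cite{BCL}. There the inequality in \eqref{I} is strict, $g$ is positive and bounded, $F$ has a finite second moment, an integrability condition is imposed on $\sup_{\tau\in\mathcal N}w_\tau$, and the conclusion is for $\rho\in\mathcal N$.
\end{remark}

To state the expansion on which the proof rests, let
\begin{align*}
R(t,y):=\int_0^\infty re^{-rt}w(y,r)dF(r),\qquad q(y):=f(y)-R(0,y).
\end{align*}
Let $r_0$ be the smallest point of the support of $F$. Since $f,g\geq0$, the integrand is at most $r\,w(y,r_0)$, and $w(\cdot,r_0)$ is locally bounded by admissibility. By dominated convergence, $R$ is finite and continuous on $[0,\infty)\times(\alpha,\beta)$, and so $q$ is continuous.\footnote{Admissibility at the rate $r=0$ is not essential. The rates $r\geq\delta>0$ contribute a continuous function to $R$ by the same argument, and the other rates contribute at most $\delta J(y)$. Since $J$ is continuous, one can let $\delta\searrow0$.}

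\begin{lemma}\label{lem:exp}
Suppose that $J$ has a Lipschitz derivative near $x$. Let $\rho$ be any stopping time and put $S:=\rho\wedge\tau_\eps$. Then, as $\eps\searrow0$,
\begin{align}\label{expansion}
J_{\hat\tau\diamond\rho(\eps)}(x)-J(x)=\E_x\left(\int_0^S(\A J+q)(X_s)ds+I_{\{\rho\leq\tau_\eps\}}(g-J)(X_\rho)\right)+o(\E_x(\tau_\eps)).
\end{align}
\end{lemma}

\begin{proof}
By Tonelli's theorem and the strong Markov property at $\tau_\eps$,
\begin{align}\label{markov}
\begin{split}
J_{\hat\tau\diamond\rho(\eps)}(x)=\E_x\bigg(&\int_0^Sh(s)f(X_s)ds+I_{\{\rho\leq\tau_\eps\}}h(S)g(X_S)\\
&+I_{\{\rho>\tau_\eps\}}\int_0^\infty e^{-rS}w(X_S,r)dF(r)\bigg).
\end{split}
\end{align}
The last integral equals $J(X_S)-\int_0^SR(s,X_S)ds$. Hence
\begin{align*}
J_{\hat\tau\diamond\rho(\eps)}(x)=\E_x\left(J(X_S)+\int_0^Sq(X_s)ds+I_{\{\rho\leq\tau_\eps\}}(g-J)(X_\rho)+\xi_\eps\right),
\end{align*}
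where
\begin{align*}
\xi_\eps:=\int_0^S\big(h(s)f(X_s)-q(X_s)-I_{\{\rho>\tau_\eps\}}R(s,X_S)\big)ds-I_{\{\rho\leq\tau_\eps\}}(1-h(S))g(X_S).
\end{align*}
In view of \eqref{dynkin}, it remains to show that $\E_x(\xi_\eps)=o(\E_x(\tau_\eps))$.

Since $0\leq1-h(t)\leq mt$ and $0\leq R(s,y)\leq R(0,y)$, we have $|\xi_\eps|\leq C\tau_\eps$ for a constant $C$. On $\{\rho=0\}$ we have $\xi_\eps=0$. On $\{\rho>0\}$ we have a.s.\ $S=\tau_\eps<\rho$ for all small $\eps$, and so continuity gives
\begin{align*}
\xi_\eps/\tau_\eps\to f(x)-q(x)-R(0,x)=0.
\end{align*}
Now apply Lemma \ref{lem:conv} with $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Started in $[\ux,\beta)$, the rule $\hat\tau$ stops at once, so $J=w(\cdot,r)=g$ and $q=f-mg$ there. Conditions \eqref{I}--\eqref{III} thus give
\begin{align}\label{signs}
J\leq g\ \text{ on }(\alpha,\beta),\qquad J=g\ \text{ on }[\lx,\beta),\qquad \A J+q\geq0\ \text{ on }(\ux,\beta).
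\end{align}

\emph{Step 1: $\A J+q=0$ on $(\alpha,\ux)\setminus\{\lx\}$.} Fix $x$ in this set. As $J$ is $\mathcal C^2$ near $x$, we may use \eqref{expansion} with $\rho=\hat\tau$.

The left side is zero. Indeed, $\Lambda$ is additive, and given $X$ and the event $\{\hat\tau>\tau_\eps\}=\{U>\Lambda_{\tau_\eps}\}$, the excess $U-\Lambda_{\tau_\eps}$ is again $\exp(1)$. So restarting at $\tau_\eps$ does not change the law of $(X,\hat\tau)$. The term with $g-J$ is zero by \eqref{signs}, because $\Lambda$ does not grow while $X<\lx$, and so $\hat\tau$ stops only in $[\lx,\beta)$. We are left with
\begin{align*}
\E_x\left(\int_0^{\hat\tau\wedge\tau_\eps}(\A J+q)(X_s)ds\right)=o(\E_x(\tau_\eps)).
\end{align*}
Since $x<\ux$ and $\Lambda_{0+}=0<U$, we have $\hat\tau>0$ a.s. The integral divided by $\tau_\eps$ is therefore bounded and tends a.s.\ to $(\A J+q)(x)$. By Lemma \ref{lem:conv}, this number is zero.

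\emph{Step 2: $J$ has a locally Lipschitz derivative.} If $\lx=\alpha$, then $J=g$. Otherwise, by Step 1, $J$ solves the linear equation $\A v=-q$ on $(\alpha,\lx)$. The coefficients of this equation are continuous on all of $(\alpha,\beta)$ and $\sigma>0$, so the solution extends to some $v\in\mathcal C^2(\alpha,\beta)$. Thus $J=v$ to the left of $\lx$ and $J=g$ to the right. By the continuity of $J$ and \eqref{IV}, these two $\mathcal C^2$ functions have the same value and slope at $\lx$, which proves the claim.

\emph{Step 3: Conclusion.} By Step 2, \eqref{expansion} holds for every $x$ and every $\rho$. By Step 1 and \eqref{signs}, $\A J+q\geq0$ outside $\{\lx,\ux\}$ and $g-J\geq0$ everywhere. The expectation in \eqref{expansion} is therefore non-negative, and \eqref{equilibrium} follows.
\end{proof}

\section{The real options problem}\label{sec:real}
We close with the application that motivated the theorem. The result and the construction are from \cite{BCL}, and the pure threshold is from \cite{TWZ}.

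Let $dX_t=\sigma X_tdW_t$ on $(0,\infty)$, $f(x)=x$ and $g\equiv K>0$. Let $F$ put masses $p_1,p_2>0$, with $p_1+p_2=1$, at rates $0<r_1<r_2$. Define $1<\gamma_1<\gamma_2$ by $\frac12\sigma^2\gamma_i(\gamma_i-1)=r_i$, and set
\begin{align*}
x^*:=K\,\frac{\sum_ip_i\gamma_i}{\sum_ip_i(\gamma_i-1)/r_i}.
\end{align*}

\begin{theorem}
There is a threshold equilibrium satisfying smooth fit. It can be taken pure if $x^*\geq mK$ and mixed if $x^*<mK$.
\end{theorem}

\begin{proof}
We construct a threshold time $\hat\tau$ and bounded continuous candidates $v_i$ for $w_{\hat\tau}(\cdot,r_i)$. In both cases $v_i:=K$ on $[\ux,\infty)$ and
\begin{align*}
v_i(x):=\frac{x}{r_i}+\Big(v_i(\lx)-\frac{\lx}{r_i}\Big)\Big(\frac x{\lx}\Big)^{\gamma_i}\quad\text{for }x<\lx.
\end{align*}
Put $V:=\sum_ip_iv_i$ and $k_i:=p_i(r_iv_i(\lx)-\lx)$. Then
\begin{align}\label{V}
\lx V'(\lx-)=\sum_i\frac{p_i\lx+\gamma_ik_i}{r_i},\qquad
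\A V(x)=\sum_ik_i\Big(\frac x{\lx}\Big)^{\gamma_i}\quad\text{for }x<\lx.
\end{align}

\emph{The case $x^*\geq mK$.} Take $\lx=\ux=x^*$ and $\Lambda\equiv0$. Then $V'(\lx-)=0$, $k_1<0$ and $k_1+k_2=mK-x^*\leq0$.

\emph{The case $x^*<mK$.} Take $\ux=mK$. Put $\nu:=p_1r_2+p_2r_1$ and $x_0:=r_1r_2K/\nu$. The inequality between harmonic and arithmetic means gives $x_0<\ux$. On $[\lx,\ux]$, with $\lx$ still to be chosen, let
\begin{align*}
v_i(x):=K+c_i(\ux-x),\qquad\text{where }\ p_1c_1=-p_2c_2=\frac1{r_2-r_1}.
\end{align*}
On this interval $V=K$ and $x-r_iv_i(x)=c_i\nu(x-x_0)$. The first sum in \eqref{V} is affine in $\lx$. It equals $K$ at $\lx=x_0$, and it is negative at $\lx=\ux$ because $x^*<\ux$. Let $\lx\in(x_0,\ux)$ be its zero. Then $V'(\lx-)=0$ and $k_1=-k_2<0$. Differentiation gives
\begin{align*}
v_i'(\lx+)-v_i'(\lx-)=c_i\nu\kappa_i,\qquad\text{where }\ r_i\kappa_i=\gamma_i(1-x_0/\lx)-1.
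\end{align*}
Since $V'$ has no jump at $\lx$, we have $\kappa_1=\kappa_2=:\kappa$, and then $(r_2-r_1)\kappa=(\gamma_2-\gamma_1)(1-x_0/\lx)>0$. So we may define $\Lambda$ by
\begin{align*}
\lambda:=\frac{\nu\kappa}{2(\ux-\lx)}>0,\qquad\lambda(x):=\frac{\nu(x-x_0)}{\ux-x}>0\quad\text{for }x\in[\lx,\ux).
\end{align*}
With this choice, $v_i'(\lx+)-v_i'(\lx-)=2\lambda(v_i(\lx)-K)$.

\emph{Verification.} In both cases $x+(\A-r_i)v_i(x)=\lambda(x)(v_i(x)-K)$ on $(0,\ux)\setminus\{\lx\}$, with $\lambda(\cdot)=0$ below $\lx$. Let $x<\ux$, and let $T_n$ be the minimum of $n$ and the exit time from $(1/n,\ux-1/n)$. The It\^o--Tanaka formula yields
\begin{align*}
v_i(x)=\E_x\left(\int_0^{T_n}e^{-r_it-\Lambda_t}(X_tdt+Kd\Lambda_t)+e^{-r_iT_n-\Lambda_{T_n}}v_i(X_{T_n})\right).
\end{align*}
As $n\to\infty$, $T_n$ increases to the hitting time $T$ of $\ux$. The integral converges monotonically, and the last term converges boundedly to $Ke^{-r_iT-\Lambda_T}$. Since $\mathbb P_x(\Lambda_t<U\mid X)=e^{-\Lambda_t}$, the limit of the right side is $w_{\hat\tau}(x,r_i)$. Hence $\hat\tau\in\mathcal N$ and $J_{\hat\tau}=V$.

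Conditions \eqref{II} and \eqref{IV} hold by construction, and \eqref{III} holds because $\ux\geq mK$. As $k_1<0$, $k_1+k_2\leq0$ and $\gamma_1<\gamma_2$, the second formula in \eqref{V} gives $V''<0$ on $(0,\lx)$. Together with $V(\lx)=K$ and $V'(\lx)=0$, this proves \eqref{I}. Theorem \ref{main} now applies.
\end{proof}

\end{document}
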